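# A commutator proof of Tanis's theorem on the cohomological equation for horocycle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanis proved that the cohomological equation of a horocycle map can be solved, with the estimate $\|u\|_r\le C\|f\|_{3r+4}$, whenever $f$ is annihilated by the invariant distributions. We give a short proof based on the commutation relations of $\mathfrak{sl}_2$ and integration by parts. It uses no decomposition into irreducible representations, no models, no classification of invariant distributions, and no earlier result on cohomological equations. For integers $n\ge2$ it gives $\|u\|_n\le C\|f\|_{2n+1}$.

## 1. Introduction

Let $G=SL(2,\mathbb R)$, and let

$$X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad V=\begin{pmatrix}0&0\\1&0\end{pmatrix},$$

so that $[X,U]=2U$, $[X,V]=-2V$ and $[U,V]=X$.

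Given a unitary representation $(\pi,\mathcal H)$ of $G$, put $\Delta=-X^2-2U^2-2V^2$. For $s\ge0$, let $W^s$ be the domain of $(1+\Delta)^{s/2}$, with norm $\|v\|_s=\|(1+\Delta)^{s/2}v\|$. Let $W^{-s}$ be its dual, and let $W^\infty=\bigcap_sW^s$. Fix $T>0$ and write

$$h_t=\pi(\exp tU),\qquad L=h_T-1.$$

The space of invariant distributions of order $s$ and its annihilator are

$$\mathcal I^s=\{\mathcal D\in W^{-s}:\ \mathcal D(Lv)=0\text{ for all }v\in W^\infty\},$$

$$\operatorname{Ann}(\mathcal I^s)=\{f\in W^s:\ \mathcal D(f)=0\text{ for all }\mathcal D\in\mathcal I^s\}.$$

On $L^2(\Gamma\backslash G)$, the equation $Lu=f$ is the cohomological equation $u\circ\phi^U_T-u=f$ of the horocycle map. The main theorem of [T] is the following.

**Theorem 1** (Tanis [T, Theorem 1.2]). *Let $\Gamma<G$ be a discrete subgroup such that the Laplace–Beltrami operator of $M=\Gamma\backslash\mathbb H$ has a spectral gap, that is, $\inf(\operatorname{spec}\Delta_M\setminus\{0\})>0$. Let $T>0$ and $r\ge0$ be real, and let $f\in\operatorname{Ann}(\mathcal I^{3r+4})\subset L^2(\Gamma\backslash G)$. Then $Lu=f$ has a unique solution $u\in L^2(\Gamma\backslash G)$, and*

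$$\|u\|_r\le C_{r,T,\Gamma}\,\|f\|_{3r+4}.$$

In finite volume $L$ kills the constants, so solutions are normalized to have mean zero.

### Previous results

Flaminio and Forni [FF] solved the equation $Uv=f$ for the horocycle flow, with a loss of $1+\varepsilon$ derivatives.

Tanis proved Theorem 1 in explicit models of the irreducible representations. He treats the principal and complementary series together, and the discrete series in two further cases. Flaminio, Forni and Tanis [FFT] gave a second proof, through Fourier transforms in the models and the twisted equations $(U+i\lambda)v=f$.

The best estimate I know, and the most uniform proof, are due to Tanis and Wang [TW, Theorem 1.2 and Remark 1.4]:

$$\|u\|_r\le C\|f\|_{2r+1+\varepsilon}\qquad(r\ge1,\ \varepsilon>0).$$

They decompose into irreducibles and transfer the classical models to a common Fourier model. There they estimate the derivatives of an explicit solution of the twisted equation, and they invoke [FF] for the frequency zero. They also show that, for lattices, no exponent below $2r+\frac12$ is possible [TW, Theorem 1.5].

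### What is new

We deduce Theorem 1 from an a priori inequality, which we prove directly in the given representation.

**Theorem 2.** *Let $(\pi,\mathcal H)$ be a unitary representation of $G$ such that, for some $\gamma>0$,*

$$\gamma\|v\|^2\le\langle\Delta v,v\rangle=\|Xv\|^2+2\|Uv\|^2+2\|Vv\|^2\qquad(v\in W^\infty).\tag{1}$$

*Let $n\ge1$ be an integer and let $m=\max(2n+1,\,n+3)$. There is a constant $C=C(n,T,\gamma)$ such that:*

*(a) $\|u\|_n\le C\|Lu\|_m$ for every $u\in W^\infty$.*

*(b) If $s\ge m$ is real and $f\in\operatorname{Ann}(\mathcal I^s)$, then $Lu=f$ has a unique solution $u\in\mathcal H$, and $\|u\|_n\le C\|f\|_m$.*

The main contribution is the proof. Its key step is Lemma 3: every derivative of $u$ containing more $U$'s than $V$'s is controlled by $Lu$ with no loss of regularity.

As a by-product, Theorem 2 removes the $\varepsilon$ from the Tanis–Wang estimate at all integers $n\ge2$. By their lower bound, $2n+1$ is the least possible integer exponent. For other $r\ge1$ their exponent remains better than ours, and we do not track the dependence on $T$.

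Several ingredients have precedents.

- Lemma 3 is a positive commutator argument in the tradition of Putnam and Mourre. Tiedra de Aldecoa [Ti] used such arguments in the spectral theory of horocycle flows.
- Lemma 4 reads the Casimir identity as a second-order equation in the geodesic direction. This idea goes back to Ratner [R] and Burger [B]; see also Ravotti [Ra].
- Section 5 compares the map with the flow by averaging over $[0,T]$. This route is suggested in [T, §1.3] but is not used there to prove Theorem 1.

## 2. Standard facts

A *word* is a product of the letters $X,U,V$. Let $\mathfrak U_d$ be the real span of the words of length at most $d$ in the enveloping algebra, including the empty word $1$. It is a finite-dimensional $\mathfrak{sl}_2$-module under $\operatorname{ad}$. We write $\lesssim$ for an inequality up to a constant depending only on $T$, $\gamma$ and the orders involved.

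We use the following general facts. For (F1) and (F2) see [N, §6] and [W, §4.4]. For (F3) and (F4) see [H, §§7, 17].

**(F1)** $W^\infty$ is the space of smooth vectors, and it is dense in every $W^s$. The operators $X,U,V$ preserve it and are skew-symmetric on it. Thus the formal adjoint $D^*$ of a word $D$ is the reversed word, up to sign. For integers $d\ge0$, the norm $\|v\|_d$ is equivalent to the maximum of $\|Dv\|$ over words $D$ of length at most $d$, with constants depending only on $d$.

**(F2)** For $v\in W^\infty$, the curve $t\mapsto h_tv$ is smooth in $W^\infty$. For $D\in\mathfrak U_d$ we have $h_{-t}Dh_t=e^{-t\operatorname{ad}U}D$. In particular, $\|h_tv\|_d\lesssim\|v\|_d$ for $0\le t\le T$.

**(F3)** (Poincaré–Birkhoff–Witt.) The words $U^aX^bV^c$ with $a+b+c\le d$ form a basis of $\mathfrak U_d$. The same holds for any other ordering of the three letters.

**(F4)** In a finite-dimensional $\mathfrak{sl}_2$-module, $U$ maps the $\lambda$-eigenspace of $X$ onto the $(\lambda+2)$-eigenspace whenever $\lambda\ge0$.

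## 3. Derivatives of positive weight

The *weight* of a word is its number of $U$'s minus its number of $V$'s. The following lemma does not need the hypothesis (1).

**Lemma 3.** *If $D$ is a word of positive weight and of length at most $d$, then*

$$\|Du\|\lesssim\|Lu\|_d\qquad(u\in W^\infty).$$

*Proof.* Let $P_j$ be the span of the words of length at most $2d$ and weight at least $j$. It is stable under $*$. A word of weight $j$ is an eigenvector of $\operatorname{ad}X$ with eigenvalue $2j$. Hence $P_j$ is the sum of the eigenspaces of $\operatorname{ad}X$ in $\mathfrak U_{2d}$ with eigenvalue at least $2j$.

By (F4), $\operatorname{ad}U$ maps $P_1$ onto $P_2$. Since $\operatorname{ad}U$ is nilpotent on $P_1$, the operator $e^{-T\operatorname{ad}U}-1$ is $\operatorname{ad}U$ composed with the invertible operator $-T+\frac{T^2}{2}\operatorname{ad}U-\cdots$ on $P_1$. So it also maps $P_1$ onto $P_2$. As $D^*D\in P_2$, there is $F\in P_1$, depending only on $D$, $d$ and $T$, such that

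$$D^*D=h_{-T}Fh_T-F.$$

(For $D=U$, for example, one can take $F=-UX/(2T)$.)

Put $f=Lu$, so that $h_Tu=u+f$. Then

$$\|Du\|^2=\langle F(u+f),u+f\rangle-\langle Fu,u\rangle=\langle Ff,u\rangle+\langle u,F^*f\rangle+\langle Ff,f\rangle.\tag{2}$$

Let $N$ be the maximum of $\|D'u\|$ over all words $D'$ of positive weight and length at most $d$. It is finite because $u$ is smooth.

By (F3), both $F$ and $F^*$ are linear combinations of words $U^aX^bV^c$ with $a>c$ and $a+b+c\le2d$. Every nonempty initial segment of such a word has positive weight. So the word factors as $D_1D_2$, where both factors have length at most $d$ and $D_1$ has positive weight. Consequently

$$|\langle D_1D_2f,u\rangle|\le\|D_2f\|\,\|D_1^*u\|\lesssim N\|f\|_d,\qquad|\langle D_1D_2f,f\rangle|\le\|D_2f\|\,\|D_1^*f\|\lesssim\|f\|_d^2.$$

Insert these bounds in (2) and take the maximum over $D$. This gives $N^2\lesssim N\|f\|_d+\|f\|_d^2$, and hence $N\lesssim\|f\|_d$. ∎

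## 4. An inequality for the flow

**Lemma 4.** *Assume (1). For every integer $n\ge1$,*

$$\|v\|_n\lesssim\|Uv\|_{n+3}\qquad(v\in W^\infty).$$

*Proof.* The Casimir operator

$$\Box=-X^2-2(UV+VU)=-X^2-2X-4VU$$

is symmetric and commutes with $X,U,V$. For integers $k\ge0$ put

$$\Box_k=\Box+4k(k+1),\qquad Q_k=X^2+\Box_k+(4k+2)X.$$

Multiply the identity $X^2+2X+\Box=-4VU$ on the left by $V^k$, and use $V^kX=(X+2k)V^k$. This gives

$$Q_kV^k=-4V^{k+1}U.\tag{3}$$

*Step 1: derivatives containing $X$.* The operator $X^2+\Box_k$ is symmetric and commutes with the skew-symmetric operator $X$. So for smooth $w$ we have $\operatorname{Re}\langle Q_kw,Xw\rangle=(4k+2)\|Xw\|^2$, and therefore $\|Xw\|\le\frac12\|Q_kw\|$. Take $k=b$ and $w=X^{a-1}V^bv$. Since $Q_b$ commutes with $X$, identity (3) yields

$$\|X^aV^bv\|\le2\|X^{a-1}V^{b+1}Uv\|\lesssim\|Uv\|_{a+b}\qquad(a\ge1,\ b\ge0).\tag{4}$$

*Step 2: reduction to one power of $V$.* Let $k\ge1$. By (F1) and (F3), $\|v\|_k$ is controlled by the norms $\|X^aV^bU^cv\|$ with $a+b+c\le k$. Those with $c\ge1$ are clearly $\lesssim\|Uv\|_k$. By (4), so are those with $c=0$ and $a\ge1$. For the empty word, (1) and (4) give $\|v\|\lesssim\|Uv\|_1+\|Vv\|$. Thus

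$$\|v\|_k\lesssim\|Uv\|_k+\sum_{b=1}^k\|V^bv\|.$$

For $1\le b\le k$ and $\varepsilon>0$, we have $|\xi|^b\le\varepsilon+C_{\varepsilon,k}|\xi|^k$ for all real $\xi$. The spectral theorem for $V$ then gives $\|V^bv\|\le\varepsilon\|v\|+C_{\varepsilon,k}\|V^kv\|$. Choosing $\varepsilon$ small and absorbing the term in $\|v\|$, we obtain

$$\|v\|_k\lesssim\|Uv\|_k+\|V^kv\|\qquad(v\in W^\infty).\tag{5}$$

*Step 3: two values of $k$.* By (3),

$$V^k\Box_kv=-4V^{k+1}Uv-X^2V^kv-(4k+2)XV^kv.$$

By (4), the right side has norm $\lesssim\|Uv\|_{k+2}$. Also $\|U\Box_kv\|_k=\|\Box_kUv\|_k\lesssim\|Uv\|_{k+2}$. Applying (5) to $\Box_kv$ in place of $v$ therefore gives

$$\|\Box_kv\|_k\lesssim\|Uv\|_{k+2}\qquad(k\ge1).$$

Use this for $k=n$ and $k=n+1$. Since $\Box_{n+1}v-\Box_nv=8(n+1)v$, the lemma follows. ∎

## 5. Proofs of the theorems

### Proof of Theorem 2(a)

Define

$$A=\frac1T\int_0^Th_t\,dt,\qquad B=-\frac1T\int_0^T(T-t)\,h_t\,dt.$$

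By (F2), these operators preserve $W^\infty$ and are bounded for $\|\cdot\|_n$. They commute with $U$. Since $\frac{d}{dt}h_t=Uh_t$, we have $UA=L/T$ and, integrating by parts, $UB=1-A$. Summing a geometric series gives

$$u=\sum_{j=0}^n(1-A)^jAu+B^{n+1}U^{n+1}u.$$

Hence

$$\|u\|_n\lesssim\|Au\|_n+\|U^{n+1}u\|_n.$$

For the first term, Lemma 4 gives $\|Au\|_n\lesssim\|UAu\|_{n+3}=T^{-1}\|Lu\|_{n+3}$.

For the second, let $D$ be any word of length at most $n$. Then $DU^{n+1}$ has positive weight and length at most $2n+1$. So Lemma 3 gives $\|U^{n+1}u\|_n\lesssim\|Lu\|_{2n+1}$. ∎

### Proof of Theorem 2(b)

*Existence.* By definition, $\mathcal I^s$ is the annihilator of the subspace $LW^\infty\subset W^s$. By the Hahn–Banach theorem, $\operatorname{Ann}(\mathcal I^s)$ is therefore the closure of $LW^\infty$ in $W^s$. Choose $u_j\in W^\infty$ with $Lu_j\to f$ in $W^s$, and hence in $W^m$. By (a), the sequence $(u_j)$ is Cauchy in $W^n$, and its limit $u$ satisfies $\|u\|_n\le C\|f\|_m$. Since $L$ is bounded on $\mathcal H$, we have $Lu=f$.

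*Uniqueness.* This is the classical Mautner–Moore phenomenon [M], and we include the argument. Suppose $w\in\mathcal H$ and $h_Tw=w$. Let $S\subset G$ be the stabilizer of $w$. The continuous function $\rho(g)=\|\pi(g)w-w\|$ is invariant under left and right multiplication by $S$. As the integer $j$ tends to infinity,

$$\exp(2jTU)\,\exp\!\Big(\frac{V}{2jT}\Big)\exp(-jTU)=\begin{pmatrix}2&0\\ \frac1{2jT}&\frac12\end{pmatrix}\longrightarrow g_0:=\begin{pmatrix}2&0\\0&\frac12\end{pmatrix}.$$

The outer factors lie in $S$ and the middle factor tends to $1$. So $\rho(g_0)=0$, that is, $g_0\in S$.

Next, $g_0^{-j}\exp(tU)g_0^j\to1$ and $g_0^j\exp(tV)g_0^{-j}\to1$ for every $t$. Hence $S$ contains all $\exp tU$ and $\exp tV$, and these generate $G$. Thus $w$ is $G$-invariant, and (1) forces $w=0$. ∎

### Proof of Theorem 1

Let $\mathcal H$ be the space of mean-zero functions in $L^2(\Gamma\backslash G)$ if the volume is finite, and all of $L^2(\Gamma\backslash G)$ otherwise.

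We first check (1). The element $\Theta=U-V$ generates $SO(2)$, and

$$\Delta=\Box-2\Theta^2=-X^2-(U+V)^2-\Theta^2.$$

In particular, $\Delta$ commutes with $SO(2)$. On the $SO(2)$-invariant vectors of $\mathcal H$ it is a positive multiple of $\Delta_M$, so the spectral gap bounds it below by a positive constant. On their orthogonal complement, $\Delta\ge-\Theta^2\ge1$, because $\exp(2\pi\Theta)=1$. This proves (1).

Now let $f$ be as in Theorem 1. In finite volume, integration is an invariant distribution, so $f\in\mathcal H$. Moreover, the invariant distributions of $\mathcal H$ extend to invariant distributions of $L^2(\Gamma\backslash G)$ vanishing on constants. So in both cases $f$ belongs to $\operatorname{Ann}(\mathcal I^{3r+4})$ for the representation $\mathcal H$.

Take $n=\max(1,\lceil r\rceil)$. If $r\le1$, then $m=4$. If $r>1$, then $m=2n+1<2r+3$. In either case $m\le3r+4$, so Theorem 2(b) gives a unique solution $u\in\mathcal H$, and

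$$\|u\|_r\le\|u\|_n\le C\|f\|_m\le C\|f\|_{3r+4}.\qquad∎$$

## 6. A remark on the obstructions

The proof needs no description of $\mathcal I^s$. We have not reproved the separate results of [T] on the regularity of these distributions, on obstructions to $L^2$ solutions, or on equidistribution. The hypothesis of Theorem 1 does, however, reduce quickly to its usual concrete form.

**Proposition 5.** *A vector $f\in W^s$ lies in $\operatorname{Ann}(\mathcal I^s)$ if and only if it is annihilated by every $\mathcal D\in W^{-s}$ that satisfies $\mathcal D\circ h_t=e^{2\pi ikt/T}\mathcal D$ for some $k\in\mathbb Z$ and all $t$.*

*Proof.* These eigendistributions belong to $\mathcal I^s$, which gives one implication.

For the other, let $\mathcal D\in\mathcal I^s$. By (F2), interpolation and density, $(h_t)$ is a strongly continuous group on $W^s$. So $t\mapsto\mathcal D(h_tf)$ is continuous and $T$-periodic. Its $k$-th Fourier coefficient is $\mathcal D_k(f)$, where

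$$\mathcal D_k(v)=\frac1T\int_0^Te^{-2\pi ikt/T}\,\mathcal D(h_tv)\,dt$$

defines an eigendistribution of the stated kind. If all these coefficients vanish, then so does the function, and $\mathcal D(f)=0$. ∎

For $k=0$ these are the flow-invariant distributions of [FF]. For $k\ne0$ they are the twisted invariant distributions of [FFT], which appear in the models of [T] as values of the Fourier transform at the nonzero points of $T^{-1}\mathbb Z$.

## References

Theorem numbers refer to the arXiv versions.

[B] M. Burger, *Horocycle flow on geometrically finite surfaces*, Duke Math. J. 61 (1990), 779–803.

[FF] L. Flaminio and G. Forni, *Invariant distributions and time averages for horocycle flows*, Duke Math. J. 119 (2003), 465–526.

[FFT] L. Flaminio, G. Forni and J. Tanis, *Effective equidistribution of twisted horocycle flows and horocycle maps*, Geom. Funct. Anal. 26 (2016); arXiv:1507.05147.

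[H] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[M] C. C. Moore, *Ergodicity of flows on homogeneous spaces*, Amer. J. Math. 88 (1966), 154–178.

[N] E. Nelson, *Analytic vectors*, Ann. of Math. 70 (1959), 572–615.

[R] M. Ratner, *The rate of mixing for geodesic and horocycle flows*, Ergodic Theory Dynam. Systems 7 (1987), 267–288.

[Ra] D. Ravotti, *Asymptotics and limit theorems for horocycle ergodic integrals à la Ratner* (with an appendix by E. Corso), J. Éc. polytech. Math. 10 (2023), 305–334.

[T] J. Tanis, *The cohomological equation and invariant distributions for horocycle maps*, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1109.3495.

[Ti] R. Tiedra de Aldecoa, *Spectral analysis of time changes for horocycle flows*, arXiv:1202.4640.

[TW] J. Tanis and Z. J. Wang, *Cohomological equation and cocycle rigidity of discrete parabolic actions*, Discrete Contin. Dyn. Syst. 39 (2019); arXiv:1809.03028.

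[W] G. Warner, *Harmonic Analysis on Semi-Simple Lie Groups I*, Springer, 1972.
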